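\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pa}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{\large\bfseries A SHORT LAGRANGIAN PROOF OF THE PERSISTENCE OF STRIATED
REGULARITY FOR NON-HOMOGENEOUS INVISCID INCOMPRESSIBLE FLUIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
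\maketitle

\subsubsection*{Abstract}
{\small We give a short proof of Fanelli's theorem on striated regularity for the
density-dependent incompressible Euler system in $\R^N$, $N\geq2$, with its original
hypotheses and conclusions. The main observation is that Jacobian determinants
preserve striated regularity, although products do not. As a result, the flow solves an
ordinary differential equation in a Banach space defined by the initial vector-fields
alone, and Picard's theorem yields existence and propagation of regularity together.
We also deduce the conormal version of the theorem, and analyticity of the flow in time.}

\section{Introduction}

This paper concerns the system
\begin{equation}\label{eq:euler}
\left\{\begin{array}{l}
\pa_t\rho+u\cdot\nabla\rho=0\\[1ex]
\rho\,(\pa_tu+u\cdot\nabla u)+\nabla\Pi=0\\[1ex]
\dv u=0
\end{array}\right.
\end{equation}
for the density $\rho>0$, the velocity $u$ and the pressure $\Pi$ of an ideal
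incompressible fluid filling $\R^N$, $N\geq2$.

\medskip
A bounded vorticity need not produce a Lipschitz velocity. It does if it has some extra
regularity along a family of vector-fields which spans at least a hyperplane at each
point. This property, called \emph{striated regularity}, is the one Chemin \cite{Ch}
propagated in order to solve the planar vortex patch problem for constant density. Other
solutions of that problem are due to Bertozzi and Constantin \cite{B-C} and to Serfati
\cite{S1994}. Gamblin and Saint Raymond \cite{G-SR} and Danchin \cite{D1999} treated
higher dimensions. Later, Bae and Kelliher \cite{B-K} developed Serfati's approach and
expressed these results in terms of the velocity; for $N\geq3$ they rely on the estimate
of the stretching term from \cite{D1999}.

The case of variable density was settled by Fanelli \cite{F}, whose proof is the only one
we know of. It uses the calculus of paravector-fields to close a coupled system of a priori
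estimates for the vorticity, the density, the pressure and the transported vector-fields.
A solution is then extracted by compactness from the smooth solutions of \cite{D-F}, and
its geometric properties are recovered in the limit.

\medskip
Here we prove Fanelli's theorem without any of these steps. In terms of the flow $\psi$ and
of $P=\Pi\circ\psi$, system \eqref{eq:euler} reads
\begin{equation}\label{eq:lagr}
\rho_0\;{}^t\nabla\psi\;\pa_t^2\psi=-\nabla P\,,\qquad\det\nabla\psi=1\,.
\end{equation}
After elimination of $P$, these equations become
$$
\sum_i d(\rho_0\,\pa^2_t\psi^i)\wedge d\psi^i=0\,,\qquad
d\psi^1\wedge\dots\wedge d\psi^N=dx\,,
$$
so they involve nothing but Jacobian determinants. We show that such determinants preserve
striated regularity (lemma \ref{l:jac}). The reason is algebraic: a form of degree at
least $2$ is determined by its contractions with the vectors of a hyperplane. Together with
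one div-curl estimate, this turns \eqref{eq:lagr} into an ordinary differential equation in
a fixed Banach space. We need no vorticity equation, no transport estimate in H\"older
spaces, no paraproduct, no approximate solutions and no earlier existence theorem
for \eqref{eq:euler}.

The general scheme has a long history. The Euler equations were solved as an ordinary
differential equation by Ebin and Marsden \cite{E-M}, and by Marsden \cite{M} for variable
density. Serfati \cite{S1995} obtained analyticity in time in this way; for planar patches,
see Hernandez \cite{H} and the works of Serfati cited there. The div-curl system with
Jacobian right-hand sides goes back to Cauchy. It was exploited by Frisch and Zheligovsky
\cite{F-Z} in $\mc C^{1,\veps}$, and by Constantin, Kukavica and Vicol \cite{C-K-V} in
anisotropic spaces of smoother functions. Reiterer \cite{R} inverts the Lagrangian elliptic
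problem by a Neumann series, as we do. Pan \cite{P} proves Lagrangian analyticity for
\eqref{eq:euler} in Sobolev spaces, and the weighted projectors used below appear in his
work. Our contribution is to make this scheme work in the striated class, which is not
an algebra.

\medskip
Section \ref{s:results} contains the statements. In section \ref{s:tools} we establish
three time-independent estimates, from which the main theorem is derived in section
\ref{s:striated}. The last two sections are complements, on the lifespan and on conormal
regularity.

\section{Basic definitions and main results}\label{s:results}

Fix $\veps\in\,]0,1[$. For a vector-field $w$ we write $(\nabla w)_{il}=\pa_lw^i$ and
$\curl w=\nabla w-{}^t\nabla w$. The vorticity is $\Omega=\curl u$. We set
$\pa_Yf=Y\cdot\nabla f$ and $\mc C^s=B^s_{\infty,\infty}(\R^N)$. Function spaces are
applied to vectors, matrices and differential forms componentwise.

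A family $X=(X_\lambda)_{1\leq\lambda\leq m}$ of $\mc C^\veps$ vector-fields is
\emph{non-degenerate} if
$$
I(X):=\inf_{x\in\R^N}\ \max_{\lambda_1<\dots<\lambda_{N-1}}
\bigl|X_{\lambda_1}(x)\wedge\dots\wedge X_{\lambda_{N-1}}(x)\bigr|^{\frac1{N-1}}>0\,.
$$

\begin{defin}
For $s\in\{\veps,1+\veps\}$, we denote by $\mc C^s_X$ the space of functions $f$ with
$$
\|f\|_{\mc C^s_X}:=\|f\|_{L^\infty}+\max_\lambda\|\dv(fX_\lambda)\|_{\mc C^{s-1}}<\infty\,.
$$
\end{defin}

This norm is equivalent to the one in \cite{F}, uniformly as long as $1/I(X)$ and the
$\mc C^\veps$ norms of $X_\lambda$ and $\dv X_\lambda$ stay bounded. If $\psi_t$ is the
flow of a Lipschitz velocity field, a family $X_0$ is transported into the family $X(t)$
given by
$$
X_\lambda(t):=\bigl(\pa_{X_{0,\lambda}}\psi_t\bigr)\circ\psi_t^{-1}\,.
$$

Our standing assumptions on the data are
$$
\left\{\begin{array}{l}
2<p\leq\infty\,,\qquad 2\leq q<\infty\,,\qquad 1/p+1/q\geq1/2\,,\\[1ex]
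u_0\in L^p\,,\qquad\dv u_0=0\,,\qquad\Omega_0\in L^q\cap L^\infty\,,\\[1ex]
\rho_0\in W^{1,\infty}\,,\qquad0<\rho_*\leq\rho_0\leq\rho^*\,.
\end{array}\right.\leqno(H)
$$
The main theorem of \cite{F} is the following.

\begin{theo}\label{t:stri}
Let $X_0$ be a non-degenerate family with $X_{0,\lambda}\in\mc C^\veps$ and
$\dv X_{0,\lambda}\in\mc C^\veps$ for all $\lambda$. Assume $(H)$ and
$\Omega_0,\nabla\rho_0\in\mc C^\veps_{X_0}$. Then, for some $T>0$, system \eqref{eq:euler}
has exactly one solution with data $(\rho_0,u_0)$ such that
\begin{itemize}
\item[(i)] $\rho\in L^\infty([0,T];W^{1,\infty})\cap\mc C_b([0,T]\times\R^N)$ and
$\rho_*\leq\rho\leq\rho^*$;
\item[(ii)] $u\in\mc C([0,T];L^p)\cap L^\infty([0,T];W^{1,\infty})$,
$\pa_tu\in\mc C([0,T];L^2)$ and $\Omega\in\mc C([0,T];L^q)$;
\item[(iii)] $\nabla\Pi\in\mc C([0,T];L^2)$ and $\nabla^2\Pi\in L^\infty([0,T];L^\infty)$.
\end{itemize}
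Furthermore, with bounds independent of $t\in[0,T]$, the family $X(t)$ is non-degenerate,
$X_\lambda(t)$ and $\dv X_\lambda(t)$ lie in $\mc C^\veps$, and
$$
\nabla\rho(t),\ \Omega(t)\in\mc C^\veps_{X(t)}\,,\qquad
u(t),\ \nabla\Pi(t)\in\mc C^{1+\veps}_{X(t)}\,.
$$
\end{theo}

We shall also derive its conormal counterpart, again due to Fanelli. For a compact
$\mc C^{1,\veps}$ hypersurface $\Sigma$, let $\mc T^\veps_\Sigma$ be the Banach space of
vector-fields $Y$ on $\R^N$ which are tangent to $\Sigma$ and have finite norm
$\|Y\|_{\mc C^\veps}+\|\dv Y\|_{\mc C^\veps}$. Let $\mc C^s_\Sigma$ be the set of
$f\in L^\infty$ such that $\dv(fY)\in\mc C^{s-1}$ for every $Y\in\mc T^\veps_\Sigma$.

\begin{theo}\label{t:conorm}
Let $\Sigma_0$ be a compact $\mc C^{1,\veps}$ hypersurface. Assume $(H)$ and
$\Omega_0,\nabla\rho_0\in\mc C^\veps_{\Sigma_0}$. Then, for some $T>0$, there is exactly
one solution satisfying (i)--(iii). The set $\Sigma(t)=\psi_t(\Sigma_0)$ is a
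$\mc C^{1,\veps}$ hypersurface and, uniformly for $t\in[0,T]$,
$$
\nabla\rho(t),\ \Omega(t)\in\mc C^\veps_{\Sigma(t)}\,,\qquad
u(t),\ \nabla\Pi(t)\in\mc C^{1+\veps}_{\Sigma(t)}\,.
$$
\end{theo}

Two further results of \cite{F}, an explicit logarithmic bound for $T$ and interior
regularity for patches, are separate statements and are not reproved here.

\section{Tools}\label{s:tools}

In this section $X$ is a finite family of $\mc C^\veps$ vector-fields. Nothing is assumed
about their divergences. Constants depend on $N$, $m$, $\veps$ and $\|X\|_{\mc C^\veps}$,
and from subsection \ref{ss:jac} onwards also on $I(X)$. The symbol $O(\cdot)$ refers to
the $L^\infty$ norm.

\subsection{Littlewood-Paley decomposition and striated spaces}

We use the usual dyadic blocks $\Delta_{-1}=\chi(D)$ and $\Delta_j=\varphi(2^{-j}D)$,
$j\geq0$, where $\chi$ and $\varphi$ are smooth and supported in a ball and in an annulus
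respectively. We put $S_j=\chi(2^{-j}D)=\sum_{j'<j}\Delta_{j'}$ and
$\|f\|_{\mc C^s}=\sup_j2^{js}\|\Delta_jf\|_{L^\infty}$. For a Schwartz function $k$, let
$k_j=2^{jN}k(2^j\cdot)$. The following facts are standard (see \cite{B-C-D}, chapter 2).
\begin{itemize}
\item The norm of $\mc C^\veps$ is equivalent to the H\"older norm, and also to
$\|f\|_{L^\infty}+\|\nabla f\|_{\mc C^{\veps-1}}$.
\item If $\widehat k$ is supported in an annulus, then
$k_j*f=O(2^{-js}\|f\|_{\mc C^s})$ for $j\geq0$.
\end{itemize}
We need a single commutator estimate. For a Schwartz function $k$, a multi-index $\alpha$,
$h\in\mc C^\veps$ and $f\in L^\infty$,
\begin{equation}\label{est:comm}
k_j*\pa^\alpha(hf)=h\;(k_j*\pa^\alpha f)
+O\bigl(2^{j(|\alpha|-\veps)}\|h\|_{\mc C^\veps}\|f\|_{L^\infty}\bigr)\,.
\end{equation}
Indeed, the error is $\int(\pa^\alpha k_j)(y)\,\bigl(h(x-y)-h(x)\bigr)f(x-y)\,dy$, and
$\int|\pa^\alpha k_j(y)|\,|y|^\veps dy=C2^{j(|\alpha|-\veps)}$. In particular,
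\eqref{est:comm} applies to $\Delta_j$ and to $S_j$.

For a Lipschitz function $f$, possibly unbounded, set
$$
[f]_X:=\|\nabla f\|_{L^\infty}+\max_\lambda\|\pa_{X_\lambda}f\|_{\mc C^\veps}\,.
$$
Let $E_X$ be the Banach space with norm $\|f\|_{L^\infty}+[f]_X$. By the Leibniz rule,
multiplication is continuous on $E_X$.

\begin{lemma}\label{l:mod}
\begin{itemize}
\item[(a)] One has $\|hf\|_{\mc C^\veps_X}\leq C\|h\|_{\mc C^\veps}\|f\|_{\mc C^\veps_X}$.
\item[(b)] For Lipschitz $f$, one has
$C^{-1}[f]_X\leq\|\nabla f\|_{\mc C^\veps_X}\leq C[f]_X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ be one of the $X_\lambda$. By \eqref{est:comm},
$$
\Delta_j\dv(hfY)=h\,\Delta_j\dv(fY)
+O\bigl(2^{j(1-\veps)}\|h\|_{\mc C^\veps}\|f\|_{L^\infty}\bigr)\,,
$$
which gives (a). By \eqref{est:comm} with $h=Y^i$, both $\Delta_j\dv(\pa_lf\,Y)$ and
$\Delta_j\pa_l(\pa_Yf)$ are equal to
$$
\sum_iY^i\,\Delta_j\pa_i\pa_lf+O\bigl(2^{j(1-\veps)}\|\nabla f\|_{L^\infty}\bigr)\,.
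$$
Hence $\|\dv(\pa_lf\,Y)-\pa_l(\pa_Yf)\|_{\mc C^{\veps-1}}\leq C\|\nabla f\|_{L^\infty}$.
Since also $\|\pa_Yf\|_{L^\infty}\leq C\|\nabla f\|_{L^\infty}$, (b) follows.
\end{proof}

Part (b) is a form of lemma 4.6 of \cite{F}, which is proved there with paravector-fields.

\subsection{Jacobian determinants}\label{ss:jac}

From now on $X$ is non-degenerate. The tuple $X(x)$ then stays in the compact set
$$
\mc K:=\Bigl\{z\in(\R^N)^m\ :\ \max_\lambda|z_\lambda|\leq\|X\|_{L^\infty}\,,\quad
\max|z_{\lambda_1}\wedge\dots\wedge z_{\lambda_{N-1}}|\geq I(X)^{N-1}\Bigr\}\,.
$$
Each $z\in\mc K$ spans a subspace of dimension at least $N-1$. The next lemma is the heart
of the proof.

\begin{lemma}\label{l:jac}
For $1\leq n\leq N$ and Lipschitz functions $f_1,\dots,f_n$,
$$
\|df_1\wedge\dots\wedge df_n\|_{\mc C^\veps_X}\leq C\,[f_1]_X\cdots[f_n]_X\,.
$$
\end{lemma}

\begin{proof}
The case $n=1$ is lemma \ref{l:mod}(b). Let $n\geq2$. For $z\in\mc K$, consider the linear
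map $\Theta(z):\omega\mapsto(\iota_{z_\lambda}\omega)_\lambda$ on alternating $n$-forms,
where $\iota$ denotes contraction. It is injective. Indeed, $\R^N$ has a basis containing
$N-1$ of the $z_\lambda$, and any $n\geq2$ distinct vectors of this basis include one of
them.

By compactness, $\det({}^t\Theta\,\Theta)\geq c>0$ on $\mc K$. As $\Theta$ is linear in
$z$, Cramer's rule shows that the left inverse $({}^t\Theta\,\Theta)^{-1}\,{}^t\Theta$,
evaluated at $z=X(x)$, has $\mc C^\veps$ entries. Thus each coefficient of
$\omega=df_1\wedge\dots\wedge df_n$ is a linear combination, with fixed $\mc C^\veps$
weights, of the coefficients of the forms
$$
\iota_{X_\lambda}\omega=\sum_{i=1}^n(-1)^{i-1}\,(\pa_{X_\lambda}f_i)\;
df_1\wedge\dots\wedge df_{i-1}\wedge df_{i+1}\wedge\dots\wedge df_n\,.
$$
Since $\|\pa_{X_\lambda}f_i\|_{\mc C^\veps}\leq[f_i]_X$, we conclude by induction and lemma
\ref{l:mod}(a).
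\end{proof}

\begin{rem}
The space $\mc C^\veps_X$ is not an algebra. For $N=2$ and $X=\{e_1\}$, the functions
$f_n=\cos(n^{1-\veps}x_1)\cos(nx_2)$ are bounded in $\mc C^\veps_X$. Their squares are not,
because they contain the mode $\frac14\cos(2n^{1-\veps}x_1)$.
\end{rem}

\subsection{The div-curl system}

Given a vector-field $w$, put $g=(\dv w,\curl w)$. We have
$\Delta w^i=\pa_i\dv w+\sum_l\pa_l(\curl w)_{il}$. Consequently there is a matrix-valued
Schwartz function $k$, with $\widehat k$ supported in an annulus, such that
\begin{equation}\label{eq:BS}
\Delta_jw=2^{-j}\,k_j*g\qquad(j\geq0)\,.
\end{equation}
We also have the classical inequality
\begin{equation}\label{est:CZ}
\|\nabla w\|_{L^q}\leq C_q\|g\|_{L^q}\qquad(w\in W^{1,\infty},\ 1<q<\infty)\,.
\end{equation}
Indeed, the operators $\pa_i\pa_l\Delta^{-1}$ are bounded on $L^q$ by the
Calder\'on-Zygmund theorem. They provide $G$ with $\|G\|_{L^q}\leq C_q\|g\|_{L^q}$ such that
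$\nabla w-G$ is harmonic. The averages of $\nabla w-G$ over large balls tend to zero, so
$\nabla w=G$.

\begin{prop}\label{p:divcurl}
Let $a\in E_X$ with $\inf a>0$, and let $2\leq r\leq\infty$. If the vector-field $w$
satisfies
$$
M:=\|w\|_{L^r}+\|\dv w\|_{\mc C^\veps_X}+\|\curl(aw)\|_{\mc C^\veps_X}<\infty\,,
$$
then $w\in E_X$ and $\|w\|_{E_X}\leq CM$, where $C$ also depends on $r$, $\inf a$ and
$\|a\|_{E_X}$.
\end{prop}

\begin{proof}
\emph{Step 1: removing the weight.} By the Leibniz rule,
\begin{equation}\label{eq:weight}
(\curl w)_{il}=a^{-1}\bigl((\curl(aw))_{il}-w^i\pa_la+w^l\pa_ia\bigr)\,,
\end{equation}
so $|g|\leq C(M+|w|)$. Let $K=\sum_{j\geq0}2^{-j}|k_j|$ and $1/\sigma=1-1/(rN)$. As
$\|k_j\|_{L^\sigma}=2^{j/r}\|k\|_{L^\sigma}$, we have $K\in L^1\cap L^\sigma$. Summing
\eqref{eq:BS} and using $\Delta_{-1}w=O(M)$, we find
$$
|w|\leq CM+C\,K*|w|\,.
$$
Iterate this inequality $N$ times. By Young's inequality, $N$ convolutions with $K$ take
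$L^r$ to $L^\infty$, so $w=O(M)$ and $g=O(M)$. Now \eqref{eq:BS} gives
$\Delta_jw=O(2^{-j}M)$, whence $\|w\|_{\mc C^\veps}\leq CM$. Lemma \ref{l:mod}, applied to
\eqref{eq:weight}, then yields $\|g\|_{\mc C^\veps_X}\leq CM$.

\emph{Step 2: the gradient.} By \eqref{eq:BS} and \eqref{est:comm}, for $j\geq0$,
\begin{equation}\label{est:tang}
\pa_{X_\lambda}\Delta_jw=2^{-j}\,k_j*\dv(gX_\lambda)+O(2^{-j\veps}M)=O(2^{-j\veps}M)\,.
\end{equation}
The last bound is obvious for $j=-1$. Summing, we get $\pa_{X_\lambda}S_jw=O(M)$ uniformly
in $j$. The divergence and the curl of $S_jw$ are given by $S_jg=O(M)$.

A symmetric trace-free matrix which vanishes on a hyperplane is zero. By compactness,
therefore, all $N\times N$ matrices $D$ and all $z\in\mc K$ satisfy
\begin{equation}\label{est:matrix}
|D|\leq C\Bigl(|\tr D|+|D-{}^tD|+\max_\lambda|Dz_\lambda|\Bigr)\,.
\end{equation}
Taking $D=\nabla S_jw(x)$, $z=X(x)$ and letting $j\to\infty$, we obtain $\nabla w=O(M)$.
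Finally, \eqref{est:comm} with $\alpha=0$ and \eqref{est:tang} give
$$
\Delta_j(\pa_{X_\lambda}w)=\pa_{X_\lambda}\Delta_jw+O(2^{-j\veps}M)=O(2^{-j\veps}M)\,,
$$
that is, $\|\pa_{X_\lambda}w\|_{\mc C^\veps}\leq CM$.
\end{proof}

For $a=1$ and $\dv w=0$, this is a non-logarithmic form of the basic estimate of
\cite{Ch,G-SR,D1999}; see also theorem 1.3 of \cite{B-K}. Inequality \eqref{est:matrix}
plays the role of Serfati's linear algebra lemma \cite{S1994,B-K}.

\section{Propagation of striated regularity}\label{s:striated}

We now prove theorem \ref{t:stri}. We write $X$ for $X_0$, and constants may also depend on
$p$, $q$, $\rho_*$ and $\|\rho_0\|_{E_X}$. The hypothesis on $\dv X_\lambda$ is used only
in the last paragraph of subsection \ref{ss:check}.

\subsection{The equation for the flow}

Consider the Banach spaces
$$
V:=\{v\in E_X\cap L^p\,:\,\nabla v\in L^q\}\,,\qquad W:=V\cap L^2\,,\qquad
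Z:=\mc C^\veps_X\cap L^q\,,
$$
each with the sum of the norms involved. Displacements and velocities will lie in $V$, and
accelerations in $W$. Lemma \ref{l:mod}(b) gives $\rho_0\in E_X$. Proposition
\ref{p:divcurl} with $a=1$, $r=p$, together with \eqref{est:CZ}, gives
\begin{equation}\label{est:u0}
\|u_0\|_V\leq C\bigl(\|u_0\|_{L^p}+\|\Omega_0\|_Z\bigr)\,.
\end{equation}
Define $\bar q$ by $1/p+1/\bar q=1/2$. Then $q\leq\bar q<\infty$ by $(H)$, so for
$v_1,v_2\in V$
\begin{equation}\label{est:L2}
\bigl\|\,|v_1|\,|\nabla v_2|\,\bigr\|_{L^2}\leq\|v_1\|_{L^p}\|\nabla v_2\|_{L^{\bar q}}
\leq C\|v_1\|_V\|v_2\|_V\,.
\end{equation}

Let $\PP$ be the orthogonal projector of $L^2(\rho_0\,dx)$ onto divergence-free
vector-fields, and let $\QQ=\Id-\PP$. In the unweighted $L^2$, the orthogonal complement of
the divergence-free fields consists of the gradients. Hence, for $U\in L^2$,
\begin{equation}\label{eq:PQ}
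\PP U=0\iff\rho_0U\text{ is a gradient}\,,\qquad\quad\QQ U=0\iff\dv U=0\,.
\end{equation}

\begin{lemma}\label{l:PQ}
One has
$$
\|\PP U\|_W\leq C\bigl(\|U\|_{L^2}+\|\curl(\rho_0U)\|_Z\bigr)\,,\qquad
\|\QQ U\|_W\leq C\bigl(\|U\|_{L^2}+\|\dv U\|_Z\bigr)\,.
$$
\end{lemma}

\begin{proof}
Let $w$ be $\PP U$ or $\QQ U$. Then $\|w\|_{L^2}\leq C\|U\|_{L^2}$. By \eqref{eq:PQ}, the
pair $(\dv w,\curl(\rho_0w))$ equals $(0,\curl(\rho_0U))$ in the first case and
$(\dv U,0)$ in the second. Proposition \ref{p:divcurl} with $a=\rho_0$, $r=2$ bounds $w$ in
$E_X$, hence in $L^2\cap L^\infty\subset L^p\cap L^q$. Then \eqref{eq:weight} and
\eqref{est:CZ} bound $\nabla w$ in $L^q$.
\end{proof}

For $\eta\in V$, put $\psi(x)=x+\eta(x)$ and $F=\nabla\psi$. Let $A=A(\eta)$ be the adjugate
matrix of $F$, so that $AF=(\det F)\,\Id$. For $v\in V$ and $w\in W$, define
$$
\mc L(\eta)w:=\PP({}^tFw)+\QQ(Aw)\,,\qquad
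B(\eta,v):=\frac{d}{ds}\Big|_{s=0}A(\eta+sv)\,v\,.
$$
We shall use the identities
\begin{align}
d\Bigl(\sum_l(\rho_0\,{}^tFw)_l\,dx^l\Bigr)&=\sum_id(\rho_0w^i)\wedge d\psi^i\,,
\label{eq:id1}\\
\dv(Aw)&=\frac{d}{ds}\Big|_{s=0}\det(F+s\nabla w)\,,\label{eq:id2}\\
\dv B(\eta,v)&=\frac{d^2}{ds^2}\Big|_{s=0}\det(F+s\nabla v)\,.\label{eq:id3}
\end{align}
The first holds because the $1$-form on the left is $\sum_i\rho_0w^i\,d\psi^i$. The second
follows from Piola's identity $\sum_l\pa_lA_{li}=0$, both sides being $\tr(A\nabla w)$.
These two identities extend from smooth to Lipschitz functions by mollification. To get the
third, write the second for $(\eta+sv,v)$ in place of $(\eta,w)$ and differentiate in $s$.

\begin{prop}\label{p:poly}
The maps $(\eta,w)\mapsto\mc L(\eta)w$, from $V\times W$ to $W$, and
$(\eta,v)\mapsto\QQ B(\eta,v)$, from $V\times V$ to $W$, are continuous polynomials.
Moreover, $\mc L(0)=\Id$.
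\end{prop}

\begin{proof}
Let $\eta,v$ range over a bounded set of $V$, and $w$ over a bounded set of $W$. The fields
${}^tFw$ and $Aw$ are bounded in $L^2$. So is $B(\eta,v)$, by \eqref{est:L2}, since
$|B(\eta,v)|\leq C|v||\nabla v|$.

By multilinearity of the determinant, the right-hand sides of
\eqref{eq:id1}--\eqref{eq:id3} are sums of Jacobian minors of the functions $\psi^i$,
$v^i$, $w^i$ and $\rho_0w^i$. The seminorms $[\,\cdot\,]_X$ of these functions are bounded;
for $\psi^i$, note that $\pa_{X_\lambda}x^i=X^i_\lambda$. By lemma \ref{l:jac}, then,
$$
\curl(\rho_0\,{}^tFw)\,,\qquad\dv(Aw)\,,\qquad\dv B(\eta,v)
$$
are bounded in $\mc C^\veps_X$. They are also bounded in $L^q$, being pointwise at most
$C(|w|+|\nabla w|+|\nabla v|)$.

Lemma \ref{l:PQ} now shows that the two maps send bounded sets to bounded sets of $W$.
They are polynomial by construction. By polarization, their homogeneous parts come from
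bounded multilinear maps. Finally, $\mc L(0)=\PP+\QQ=\Id$.
\end{proof}

\subsection{Proof of the existence of a solution}\label{ss:exist}

Choose $r_0>0$ so small that, for $\|\eta\|_V\leq r_0$, the Lipschitz constant of $\eta$
and the norm of $\mc L(\eta)-\Id$ on $W$ are both at most $1/2$. On this ball,
$\mc L(\eta)$ is inverted by a Neumann series. The right-hand side of
\begin{equation}\label{eq:ode}
\ddot\eta=-\mc L(\eta)^{-1}\,\QQ B(\eta,\dot\eta)\,,\qquad\eta(0)=0\,,\quad\dot\eta(0)=u_0
\end{equation}
is therefore an analytic function of $(\eta,\dot\eta)$ with values in $W\subset V$.
Picard's theorem gives $T>0$ and a solution
$$
\eta\in\mc C^2([0,T];V)\,,\qquad\ddot\eta\in\mc C([0,T];W)\,,\qquad\|\eta(t)\|_V<r_0\,.
$$

Apply $\PP$ and $\QQ$ to the relation $\mc L(\eta)\ddot\eta+\QQ B(\eta,\dot\eta)=0$. By
\eqref{eq:PQ}, \eqref{eq:id2} and \eqref{eq:id3}, we get
$$
\rho_0\,{}^tF\ddot\eta=-\nabla P\,,\qquad
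\pa_t^2\det F=\dv\bigl(A\ddot\eta+B(\eta,\dot\eta)\bigr)=0\,,
$$
for some function $P(t,\cdot)$, which is Lipschitz because its gradient is bounded. At
$t=0$ we have $\det F=1$ and $\pa_t\det F=\dv u_0=0$. Thus $\det F\equiv1$ and $A=F^{-1}$,
and \eqref{eq:lagr} holds.

Since $\eta(t)$ is a contraction, $\psi_t:x\mapsto x+\eta(t,x)$ is a bijection of $\R^N$,
and both $\psi_t$ and $\psi_t^{-1}$ are $2$-Lipschitz. It preserves Lebesgue measure because
$\det F=1$. The map $(t,x)\mapsto(t,\psi_t(x))$ is bi-Lipschitz as well, so the chain rule
holds almost everywhere in what follows. Define
$$
\rho:=\rho_0\circ\psi_t^{-1}\,,\qquad u:=\dot\eta\circ\psi_t^{-1}\,,\qquad
\Pi:=P\circ\psi_t^{-1}\,.
$$
Then $\rho$ and $u$ are bounded and Lipschitz in $(t,x)$, and $\psi$ is the flow of $u$. We
have $\pa_t\rho+u\cdot\nabla\rho=0$ and
\begin{equation}\label{eq:back}
(\nabla u)\circ\psi_t=\nabla\dot\eta\,A\,,\qquad
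(\pa_tu)\circ\psi_t=\ddot\eta-\nabla\dot\eta\,A\,\dot\eta\,,\qquad
(\nabla\Pi)\circ\psi_t=-\rho_0\,\ddot\eta\,.
\end{equation}
These formulas give the momentum equation, and also
$(\dv u)\circ\psi_t=\tr(A\nabla\dot\eta)=\pa_t\det F=0$. So $(\rho,u,\nabla\Pi)$ solves
\eqref{eq:euler}. The last formula shows that $\nabla\Pi(t)$ is Lipschitz, uniformly in $t$.

It remains to check continuity in time. The right-hand sides in \eqref{eq:back} are
continuous with values in $L^q$, $L^2$ and $L^2$ respectively; for the second one, use
\eqref{est:L2}. Also, $\dot\eta$ is continuous with values in $L^p$. For $r<\infty$, the
isometries $f\mapsto f\circ\psi_t^{-1}$ of $L^r$ are strongly continuous in $t$, as one sees
on continuous functions with compact support. Hence $\nabla u$, $\pa_tu$, $\nabla\Pi$ and,
if $p<\infty$, $u$ have the required continuity. If $p=\infty$, recall that $u$ is Lipschitz
in $(t,x)$. This proves (i)--(iii).

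\subsection{Striated regularity of the solution}\label{ss:check}

The fields $X_\lambda(t)\circ\psi_t=FX_\lambda=X_\lambda+\pa_{X_\lambda}\eta$ are bounded
in $\mc C^\veps$, hence so are the $X_\lambda(t)$. Almost everywhere, all singular values
of $F$ are at least $1/2$. As the $X_\lambda(t)$ are continuous, it follows that
$I(X(t))\geq I(X)/2$.

For Lipschitz $f$, the chain rule gives
$$
\pa_{X_\lambda(t)}(f\circ\psi_t^{-1})=(\pa_{X_\lambda}f)\circ\psi_t^{-1}\,.
$$
We apply this to $\rho_0$, $\dot\eta$ and $-\rho_0\ddot\eta$, which are bounded in $E_X$.
We find that $\rho(t)$, $u(t)$ and $\nabla\Pi(t)$ are bounded in $E_{X(t)}$. By lemma
\ref{l:mod}(b), $\nabla\rho(t)$ and $\nabla u(t)$, and in particular $\Omega(t)$, are
bounded in $\mc C^\veps_{X(t)}$.

Finally, since $\psi_t$ preserves measure, every test function $\phi$ satisfies
$$
\int X_\lambda(t)\cdot\nabla\phi=\int X_\lambda\cdot\nabla(\phi\circ\psi_t)
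=-\int(\dv X_\lambda)\;\phi\circ\psi_t\,.
$$
Thus $\dv X_\lambda(t)=(\dv X_\lambda)\circ\psi_t^{-1}$, which is bounded in $\mc C^\veps$.
The identity
\begin{equation}\label{eq:div}
\dv(fY)=\pa_Yf+f\dv Y
\end{equation}
then shows that $u(t)$ and $\nabla\Pi(t)$ are bounded in $\mc C^{1+\veps}_{X(t)}$.

\subsection{Uniqueness}

This is the usual energy argument, as in \cite{F}. Let $(\rho_i,u_i,\nabla\Pi_i)$,
$i=1,2$, be two solutions satisfying (i)--(iii) with the same data, and write
$\delta f=f_1-f_2$. Each $\nabla\Pi_i$ is bounded, being uniformly Lipschitz and bounded in
$L^2$. By the equations, $\rho_i$ and $u_i$ are then Lipschitz in $(t,x)$. We have
$\delta u\in\mc C^1([0,T];L^2)$ by (ii), and
\begin{align*}
(\pa_t+u_1\cdot\nabla)\delta\rho&=-\delta u\cdot\nabla\rho_2\,,\\
\rho_1(\pa_t+u_1\cdot\nabla)\delta u+\nabla\delta\Pi
&=-\rho_1\,\delta u\cdot\nabla u_2+\frac{\delta\rho}{\rho_2}\,\nabla\Pi_2\,.
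\end{align*}
Integrating the first equation along the measure-preserving flow of $u_1$ gives
$\|\delta\rho(t)\|_{L^2}\leq C\int_0^t\|\delta u\|_{L^2}\,d\tau$. Multiply the second one
by $\delta u$ and integrate. The pressure term vanishes by orthogonality in $L^2$. The
transport term is half of $\pa_t(\rho_1|\delta u|^2)+\dv(\rho_1u_1|\delta u|^2)$, and the
flux $\rho_1u_1|\delta u|^2$ is integrable. Therefore
$$
\rho_*\|\delta u(t)\|^2_{L^2}\leq
C\int_0^t\bigl(\|\delta u\|_{L^2}+\|\delta\rho\|_{L^2}\bigr)\|\delta u\|_{L^2}\,d\tau
\leq C_T\int_0^t\|\delta u\|^2_{L^2}\,d\tau\,.
$$
Gronwall's lemma gives $\delta u=0$, and then $\delta\rho=0$ and $\nabla\delta\Pi=0$.
The proof of theorem \ref{t:stri} is complete.\qed

\section{On the lifespan of the solution}

Equation \eqref{eq:ode} gives two more pieces of information.

\begin{prop}
In theorem \ref{t:stri} one can take
$$
T=\frac{c}{\|u_0\|_{L^p}+\|\Omega_0\|_{L^q}+\|\Omega_0\|_{\mc C^\veps_{X_0}}}\,,
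$$
where $c>0$ depends only on $N$, $m$, $\veps$, $p$, $q$, $\rho_*$,
$\|\rho_0\|_{E_{X_0}}$, $\|X_0\|_{\mc C^\veps}$ and $I(X_0)$. On $[0,T]$, the displacement
$t\mapsto\eta(t)$ is real analytic with values in $V$.
\end{prop}

\begin{proof}
The listed quantities control $r_0$. They also control the size and the Lipschitz constant
of the right-hand side of \eqref{eq:ode} on the set $\|\eta\|_V\leq r_0$,
$\|\dot\eta\|_V\leq2$. So Picard's theorem gives a common existence time $c$ for all data
with $\|u_0\|_V\leq1$. Since $B$ is quadratic in $v$, if $\eta(t)$ solves \eqref{eq:ode},
then $\eta(\mu t)$ solves it with initial velocity $\mu u_0$. Hence the time $c/\|u_0\|_V$
is admissible for every $u_0\neq0$, and \eqref{est:u0} gives the formula. Finally,
solutions of analytic differential equations in Banach spaces are analytic (see \cite{Di},
chapter X).
\end{proof}

\section{Propagation of conormal regularity}

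We prove theorem \ref{t:conorm} by choosing a suitable finite family. Let
$\ell(x)=\min\{1,\mathrm{dist}(x,\Sigma_0)\}$, and let $\mc J$ be the space of
$\mc C^\veps$ functions which vanish on $\Sigma_0$. Then $\ell^\veps\in\mc J$, and
$|b|\leq C\|b\|_{\mc C^\veps}\,\ell^\veps$ for all $b\in\mc J$.

\begin{lemma}\label{l:mult}
For $g\in L^\infty$, the following properties are equivalent, with corresponding bounds:
\begin{itemize}
\item[(a)] $\ell^\veps g\in\mc C^\veps$;
\item[(b)] $g$ has a representative such that
$\ell(x)^\veps|g(x)-g(y)|\leq C|x-y|^\veps$ whenever $|x-y|<\ell(x)/2$;
\item[(c)] multiplication by $g$ is bounded on $\mc J$.
\end{itemize}
In particular, these functions form an algebra $\mc M$.
\end{lemma}

\begin{proof}
The set $\Sigma_0$ is negligible, and the inequality in (b) is automatic for
$|x-y|\geq\ell(x)/2$. For $x,y\notin\Sigma_0$, write
$$
(bg)(x)-(bg)(y)=b(x)\bigl(g(x)-g(y)\bigr)+\bigl(b(x)-b(y)\bigr)g(y)\,.
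$$
With $b=\ell^\veps$ this shows that (a) implies (b). With arbitrary $b\in\mc J$ it shows
that (b) implies (c). Clearly (c) implies (a).
\end{proof}

\begin{proof}[Proof of theorem \ref{t:conorm}]
\emph{Step 1: the family.} We start from the usual construction (see \cite{G-SR,D1999}).
Take finitely many local equations $H_\nu\in\mc C^{1,\veps}$ of $\Sigma_0$, with
$\nabla H_\nu\neq0$. Take smooth cut-offs $\theta_\nu$, compactly supported in their
domains, with $\sum_\nu\theta_\nu=1$ on $\Sigma_0$. The fields
$$
\theta_\nu\,(\pa_iH_\nu\,e_l-\pa_lH_\nu\,e_i)\qquad\text{and}\qquad
\Bigl(1-\sum_\nu\theta_\nu\Bigr)e_i
$$
belong to $\mc T^\veps_{\Sigma_0}$. They have rank at least $N-1$ everywhere and are
constant near infinity, so they form a non-degenerate family $X'$.

Let $f$ be $\rho_0$ or a component of $u_0$, and let $Y\in\mc T^\veps_{\Sigma_0}$. Lemma
\ref{l:mod}(b) and proposition \ref{p:divcurl}, applied to $X'\cup\{Y\}$, show that
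$f\in W^{1,\infty}$ and $\pa_Yf\in\mc C^\veps$. By the closed graph theorem,
$Y\mapsto\pa_Yf$ is bounded from $\mc T^\veps_{\Sigma_0}$ to $\mc C^\veps$. Fix a smooth
divergence-free field $\zeta_i$, compactly supported in $B(0,1)$ and equal to $e_i$ on
$B(0,1/2)$. The fields $\ell(x)^\veps\,\zeta_i\bigl((\cdot-x)/\ell(x)\bigr)$,
$x\notin\Sigma_0$, are bounded in $\mc T^\veps_{\Sigma_0}$. Taking them for $Y$, we see
that $\pa_if$ has property (b) of lemma \ref{l:mult}, hence property (a). Therefore
$$
\rho_0,\,u_0\in E_X\,,\qquad\text{where}\quad
X:=X'\cup\{\ell^\veps e_1,\dots,\ell^\veps e_N\}\,.
$$
By lemma \ref{l:mod}(b), section \ref{s:striated} applies to $X$, except for the paragraph
on divergences. It gives a unique solution satisfying (i)--(iii), with $\eta$, $\dot\eta$
and $\rho_0\ddot\eta$ bounded in $E_X$. Gradients of elements of $E_X$ lie in $\mc M$.
In particular, the entries of $A$ are bounded in $\mc M$.

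\emph{Step 2: the hypersurface.} By \eqref{est:comm},
$\pa_{X_\lambda}S_j\eta=S_j\pa_{X_\lambda}\eta+O(2^{-j\veps})$, which converges uniformly
to $\pa_{X_\lambda}\eta$. The $X_\lambda$ span the tangent spaces of $\Sigma_0$. So the
coordinate fields of any $\mc C^{1,\veps}$ chart are, locally, combinations of the
$X_\lambda$ with $\mc C^\veps$ coefficients. Hence $S_j\eta$ converges in
$\mc C^1(\Sigma_0)$, the restriction of $\psi_t$ to $\Sigma_0$ is bounded in
$\mc C^{1,\veps}$, and its differential sends $X_\lambda$ to $\pa_{X_\lambda}\psi_t$. This
restriction is bi-Lipschitz, so it is an embedding, and $\Sigma(t)$ is a $\mc C^{1,\veps}$
hypersurface.

\emph{Step 3: arbitrary tangent fields.} Let $Y$ be in the unit ball of
$\mc T^\veps_{\Sigma(t)}$. The pull-back of $Y|_{\Sigma(t)}$ by this embedding is a
$\mc C^\veps$ tangent field on $\Sigma_0$. Using a partition of unity, write it as
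$\sum_\lambda c_\lambda X_\lambda$ with $c_\lambda\in\mc C^\veps(\Sigma_0)$, and extend the
$c_\lambda$ to $\mc C^\veps(\R^N)$. The components of
$b:=Y\circ\psi_t-\sum_\lambda c_\lambda\,\pa_{X_\lambda}\psi_t$ then belong to $\mc J$.
For $f\in E_X$, the chain rule and lemma \ref{l:mult}(c) give
$$
\bigl(\pa_Y(f\circ\psi_t^{-1})\bigr)\circ\psi_t=\nabla f\cdot A\,(Y\circ\psi_t)
=\sum_\lambda c_\lambda\,\pa_{X_\lambda}f+\nabla f\cdot Ab\ \in\ \mc C^\veps\,,
$$
with norm at most $C\|f\|_{E_X}$, where $C$ is independent of $t$ and $Y$. Thus
$\pa_Y\rho$, $\pa_Yu$ and $\pa_Y\nabla\Pi$ are uniformly bounded in $\mc C^\veps$. We
conclude by \eqref{eq:div} and by lemma \ref{l:mod}(b) for the single field $Y$.
\end{proof}

\end{document}
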